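\documentclass[12pt]{article}
\usepackage{amssymb}

\def\poset{{\mathbb P}}
\def\hh{{\mathbb H}}
\def\om{\omega}
\def\sq{\subseteq}
\def\res{\upharpoonright}
\def\forces{\Vdash}
\def\name#1{\dot{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}
\def\case#1{\par\medskip\noindent{\bf Case #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large A short proof of the $\gamma$-Borel conjecture in the Hechler
model}\footnote{Mathematics Subject Classification: 03E35; 03E17
\par Keywords: $\gamma$-set, Hechler forcing, strong measure zero set,
eventually narrow sequence.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
We give a short proof of Miller's theorem that the Hechler model has no
uncountable $\gamma$-sets, although all its sets of reals of size $\om_1$
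have strong measure zero. The main step is a pigeonhole argument which finds
a common extension of infinitely many Hechler conditions. No auxiliary
forcing, fusion, or rank analysis is needed. The Baumgartner--Dordal
preservation theorem, on which the original proof depends, is obtained
as a by-product.
\end{quote}

Call a family of proper open subsets of a space $W$ an $\om$-cover iff each
finite subset of $W$ lies inside one of its members. Call it a
$\gamma$-cover iff it is infinite and each point of $W$ is missed by only
finitely many of its members. A separable metric space is a $\gamma$-set iff
a $\gamma$-cover can be extracted from each of its $\om$-covers. This notion
is due to Gerlits and Nagy \cite{gn}. They proved that a $\gamma$-set of reals
has strong measure zero: whatever positive numbers $\epsilon_n$ are prescribed,
it can be covered by intervals $I_n$ with $|I_n|<\epsilon_n$ for $n<\om$.

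In Laver's model \cite{laver} all strong measure zero sets are countable,
and hence so are all $\gamma$-sets. Answering a question of Szeptycki,
Miller \cite{miller} used Hechler's forcing $\hh$ \cite{hechler} to show
that the second statement does not imply the first.

The proof in the e-print of \cite{miller} has two parts. The first deals with
a single Hechler real. It consists of a fusion argument for Laver forcing, a
preservation lemma for Cohen forcing, and a transfer to $\hh$ by a theorem of
Truss \cite{truss}. The second part deals with the rest of the iteration by
quoting a preservation theorem of Baumgartner and Dordal \cite{bd}, which
rests on their rank analysis of Hechler forcing.

We keep Miller's $\om$-cover and his plan of showing that its infinite
subfamilies have only countably many ground model points in common. The
difference is that the elementary Lemma \ref{bound} below does the work of
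both parts. Its proof adapts the well-known argument that an uncountable
subset of $\om^\om$ has an infinite pointwise bounded subset. For this
property of directed sets, called calibre $(\om_1,\om)$, see Gartside and
Mamatelashvili \cite{gama}. The same device is used for families indexed
monotonically by $\om^\om$, as in Cascales and Orihuela \cite{co}. The limit
cases of Lemma \ref{small} are the usual ones for finite support iterations,
and the argument for strong measure zero is the standard one, as in
\cite{miller}.

\bigskip

\begin{theorem}[Miller \cite{miller}] \label{mainthm}
Let $M$ be a model of ZFC, for example a model of CH, and force over $M$ with
the finite support iteration of $\hh$ of length $\om_2$. In the extension
there is no uncountable $\gamma$-set, and all sets of reals of size $\om_1$
have strong measure zero.
\end{theorem}

\proof
The conditions of $\hh$ are the pairs $(n,f)\in\om\times\om^\om$, and
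$$(m,g)\leq (n,f)\;\mbox{ iff }\; m\geq n,\;\; g\res n=f\res n,
\;\mbox{ and } g(i)\geq f(i) \mbox{ for all } i.$$
The Hechler real is the union of the $f\res n$ for $(n,f)$ in the generic
filter. It eventually dominates each function in the ground model.

Write $\poset_\alpha$ for the first $\alpha$ steps of the iteration,
$G_\alpha$ for its generic filter, and $M_\alpha=M[G_\alpha]$.
We use three textbook facts about such iterations.
\begin{enumerate}
\item[(a)] Each $\poset_\alpha$ is ccc, so all the $M_\alpha$ have the same
cardinals and cofinalities.
\item[(b)] If $\alpha$ has uncountable cofinality, then each real of
$M_\alpha$ is in $M_\beta$ for some $\beta<\alpha$. In particular any $\om_1$
reals of $M_{\om_2}$ belong to a single $M_\beta$ with $\beta<\om_2$.
\item[(c)] For $\beta<\om_2$ the model $M_{\om_2}$ is an extension of
$M_\beta$ by the finite support iteration of $\hh$ of length $\om_2$.
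\end{enumerate}

The first lemma concerns one step of the iteration. All the sets and
sequences in its conclusion belong to the model over which that step is taken.

\begin{lemma} \label{bound}
Suppose $X$ is a set and $p\in\hh$ forces that $\name{Y}$ is an uncountable
subset of $X$. Then there is a sequence $(X_k:k<\om)$ of uncountable subsets
of $X$ such that for every sequence of finite sets $F_k\sq X_k$ there is
$q\leq p$ with
$$q\forces \bigcup_{k<\om}F_k\sq\name{Y}.$$
\end{lemma}

\proof
Let $A$ be the set of $x\in X$ such that some extension of $p$ forces
$x\in\name{Y}$, and pick such an extension $(n_x,f_x)$ for each $x\in A$.
Since $p\forces\name{Y}\sq A$, the set $A$ is uncountable. By the pigeonhole
principle there are $n<\om$ and uncountable sets
$$A\supseteq X_0\supseteq X_1\supseteq\cdots$$
such that $n_x=n$ on $X_0$ and, for each $k$, $f_x\res (n+k)$ is the same for
all $x\in X_k$.

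Let $F_k\sq X_k$ be finite and put $Z=\bigcup_k F_k$, which we may assume is
nonempty. For each $i$, all but finitely many $x\in Z$ lie in $X_{i+1}$, where
$f_x(i)$ is constant. So we can define
$$g(i)=\max\{f_x(i):x\in Z\}.$$
All the $f_x$ with $x\in Z$ agree below $n$. Hence $q=(n,g)$ extends
$(n,f_x)$ for every $x\in Z$, and so $q\leq p$ and $q\forces Z\sq\name{Y}$.
\qed

\bigskip

Next comes the cover. Let $X=2^\om\cap M$ and let $h\in M_1$ be the first
Hechler real. In $M_1$ let $((n_j,S_j):j<\om)$ list without repetition all
pairs $(n,S)$ such that $S$ is a set of at most $n$ binary sequences of length
$h(n)$. Each $n$ occurs in only finitely many pairs, so $n_j\to\infty$.
Consider the clopen sets
$$U_j=\{x\in 2^\om: x\res h(n_j)\in S_j\}.$$
Define $Y\sq 2^\om$ to be {\em small} iff $Y\sq U_j$ for infinitely many $j$.
This means the same thing in every $M_\alpha$ with $\alpha\geq 1$ that contains
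$Y$. Finite sets are small, and so are subsets of small sets.

\begin{lemma} \label{small}
For $1\leq\alpha\leq\om_2$, every small $Y\sq X$ in $M_\alpha$ is countable.
\end{lemma}

\proof
We use induction on $\alpha$.

\case{1} $\alpha=1$.

Let $Y\in M_1$ be an uncountable subset of $X$. By Lemma \ref{bound} with
$|F_k|=k$ and genericity, $Y$ has an infinite subset $Z\in M$. Let $g(n)$ be
the least $l$ such that $|\{x\res l:x\in Z\}|>n$. Since $g\in M$, we have
$h(n_j)\geq g(n_j)$ for all but finitely many $j$. For these $j$ we get
$Z\not\sq U_j$, because $|S_j|\leq n_j$. So $Y$ is not small.

\case{2} $\alpha=\beta+1$ with $\beta\geq 1$.

Work in $M_\beta$. Suppose $p\in\hh$ forces that $\name{Y}$ is an uncountable
small subset of $X$, and take $(X_k:k<\om)$ from Lemma \ref{bound}. By
induction no $X_k$ is small, so there are $j_0<j_1<\cdots$ such that
$X_k\not\sq U_j$ whenever $j\geq j_k$. Choose
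$$x_j\in X_k\setminus U_j\;\;\mbox{ for }\; j_k\leq j<j_{k+1}$$
and let $F_k=\{x_j:j_k\leq j<j_{k+1}\}$. By Lemma \ref{bound} some $q\leq p$
forces that $x_j\in\name{Y}\setminus U_j$ for every $j\geq j_0$. Then $q$
forces that $\name{Y}$ is not small, a contradiction.

\case{3} $\alpha$ is a limit of cofinality $\om$.

Let $\name{Y}$ be a $\poset_\alpha$-name for the small set $Y\sq X$. For
$1\leq\beta<\alpha$ put
$$Y_\beta=\{x\in X:\exists p\in G_\beta\;\;
p\forces_{\poset_\alpha} x\in\name{Y}\}.$$
Then $Y_\beta\in M_\beta$ and $Y_\beta\sq Y$, so $Y_\beta$ is small and by
induction countable. Supports are finite, so
$G_\alpha=\bigcup_{\beta<\alpha}G_\beta$. Hence $Y$ is the union of the
$Y_\beta$ along an $\om$-sequence cofinal in $\alpha$, and is countable.

\case{4} $\alpha$ has uncountable cofinality.

If $Y\sq X$ is small, then by (b) the infinite set $b=\{j:Y\sq U_j\}$ is in
some $M_\beta$ with $1\leq\beta<\alpha$. So $X\cap\bigcap_{j\in b}U_j$ is a
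small set in $M_\beta$. It is countable by induction, and it contains $Y$.
\qed

\bigskip

Now work in $M_{\om_2}$ and suppose $W$ is an uncountable $\gamma$-set. We may
take $W\sq 2^\om$, since $W$ is zero dimensional. (The distances from a fixed
point of $W$ form a continuous image of $W$, hence a $\gamma$-set of reals.
This set contains no interval, so the point is the center of arbitrarily small
clopen balls.) By (b) and (c) we may replace $M$ by some $M_\beta$, and so
assume that $W\cap X$ is uncountable.

By Lemma \ref{small} the set $W\cap X$ is not small, so there is $m$ such that
$W\not\sq U_j$ for all $j\geq m$. As finite sets are small,
$\{U_j\cap W:j\geq m\}$ is an $\om$-cover of $W$. Take a $\gamma$-subcover and
choose one index for each of its members. This gives an infinite $b\sq\om$
such that each $x\in W$ is in $U_j$ for all but finitely many $j\in b$. Thus
$$W\cap X\;\sq\;\bigcup_{k<\om}\Bigl(X\cap\bigcap_{j\in b,\;j\geq k}U_j\Bigr).$$
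Each term of this union is small, hence countable by Lemma \ref{small}.
This is a contradiction, so all $\gamma$-sets are countable.

Finally, let $W$ be any set of $\om_1$ reals and let $\epsilon_n>0$ for
$n<\om$. By (b) fix $\beta<\om_2$ with $W\sq M_\beta$ and
$(\epsilon_n:n<\om)\in M_\beta$. Working in $M_\beta$, enumerate for each $n$
the rational open intervals shorter than $\epsilon_n$ as $(I_{n,m}:m<\om)$.
Let $d$ be the Hechler real added over $M_\beta$. Given a real $x\in M_\beta$
and a condition $(n,f)$, there is $m\geq f(n)$ with $x\in I_{n,m}$, since $x$
lies in infinitely many of these intervals. Let $g$ agree with $f$ except that
$g(n)=m$. Then $(n+1,g)$ extends $(n,f)$ and forces $x\in I_{n,d(n)}$.
By genericity
$$W\sq\bigcup_{n<\om}I_{n,d(n)}.$$
So $W$ has strong measure zero, and the proof of Theorem \ref{mainthm} is
complete.
\qed

\bigskip Remark. A sequence $(a_\xi:\xi<\om_1)$ of infinite subsets of $\om$ is
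eventually narrow iff no infinite set is almost contained in uncountably many
$a_\xi$. The theorem of Baumgartner and Dordal quoted in \cite{miller} says
that such a sequence stays eventually narrow after the finite support
iteration of $\hh$. This also follows from the argument above. Take $X=\om_1$
and $U_j=\{\xi:j\in a_\xi\}$. Then the sequence is eventually narrow iff every
small subset of $X$ is countable. Cases 2--4 show that this is preserved, since
all they use about $(U_j\cap X:j<\om)$ is that it belongs to the model where
the induction starts. For related preservation theorems, stated in terms of
$\om$-hitting families, see Brendle and Hru\v{s}\'ak \cite{bh}.

\end{document}
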